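\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{examp}{Example}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}^{n}}
\newcommand{\Sp}{\mathbb{S}^{n-1}}

\begin{document}

\title[Lipschitz continuity for hyperbolic Poisson's equation]
{A short proof of Lipschitz continuity for hyperbolic Poisson's equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Hyperbolic Laplacian, Lipschitz continuity, Poisson integral,
Green integral, law of sines.}

\begin{abstract}
Let $P_h$ and $G_h$ be the Poisson and Green integrals for the hyperbolic
Laplacian in the unit ball of $\R^n$, $n\ge3$. Chen, Huang, Rasila and Wang
proved that $u=P_h[\phi]-G_h[\psi]$ is Lipschitz continuous whenever $\phi$ is
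$L$-Lipschitz and $|\psi(x)|\le M(1-|x|^2)$. We give a short elementary proof,
with the explicit constant $2L+2^{n-1}M$. The Poisson integral is estimated
without differentiation, by the law of sines, and the Green integral by one
radial integral. A direct proof of their representation formula for solutions
of $\Delta_hu=\psi$ is included.
\end{abstract}

\maketitle

\section{Introduction and main results}

Throughout, $\B$ is the open unit ball of $\R^n$ and $\Sp$ is its boundary.
Lebesgue measure $\nu$ and surface measure $\sigma$ are normalized by
$\nu(\B)=\sigma(\Sp)=1$, and $d\tau(x)=(1-|x|^2)^{-n}\,d\nu(x)$. We call a
mapping $f$ {\it $L$-Lipschitz} when $|f(x)-f(y)|\le L|x-y|$ on its domain.

The Euclidean harmonic extension of a Lipschitz mapping on $\Sp$ may fail to be
Lipschitz. Arsenovi\'c, Koji\'c and Mateljevi\'c \cite{AKM} showed that this
cannot happen if the extension is quasiregular. In \cite{CHRW}, Chen, Huang,
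Rasila and Wang found that for $n\ge3$ no such hypothesis is needed for the
{\it hyperbolic Laplacian}
\[
\Delta_hu(x)=(1-|x|^2)^2\Delta u(x)
+2(n-2)(1-|x|^2)\sum_{i=1}^n x_i\frac{\partial u}{\partial x_i}(x),
\]
even in the presence of a source term. Their proof estimates the partial
derivatives of the Poisson and Green kernels, and uses hypergeometric series.

Later, Mateljevi\'c and Mutavd\v{z}i\'c \cite{MM} gave a shorter proof. They
also differentiate both kernels, and they move the pole of the Green function to
the origin by a M\"obius transformation. The resulting integrals over spheres
are bounded by trigonometric estimates, with a separate argument for $n=3$. Liu
and Xu \cite{LX} extended the result on Poisson integrals to a family of
invariant Laplacians, again through partial derivatives of the kernel.

\subsection{Main results}
Our aim is to reprove the results of \cite{CHRW} by simpler means. The first two
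statements contain Theorems 1.1 and 1.2 of that paper. The integrals $P_h[\phi]$
and $G_h[\psi]$ are defined in \eqref{eq-P} and \eqref{eq-G}.

\begin{thm}\label{thm-rep}
Let $n\ge2$ and $u\in C^2(\B,\R^n)\cap C(\overline{\B},\R^n)$. Put
$\phi=u|_{\Sp}$ and $\psi=\Delta_hu$. If
\begin{equation}\label{eq-int}
\int_{\B}(1-|y|^2)^{n-1}|\psi(y)|\,d\tau(y)<\infty,
\end{equation}
then $u=P_h[\phi]-G_h[\psi]$ in $\B$.
\end{thm}

\begin{thm}\label{thm-main}
Let $n\ge3$, let $\phi\colon\Sp\to\R^n$ be $L$-Lipschitz, and let
$\psi\colon\B\to\R^n$ be measurable with $|\psi(x)|\le M(1-|x|^2)$. Then
$u=P_h[\phi]-G_h[\psi]$ satisfies
\[
|u(x)-u(y)|\le(2L+2^{n-1}M)\,|x-y|\qquad(x,y\in\B).
\]
\end{thm}

The proof of Theorem \ref{thm-main} uses neither Theorem \ref{thm-rep} nor the
invariance of $\Delta_h$ and $\tau$. It involves no special functions, and it
treats all $n\ge3$ and all points of the ball at once.

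\subsection{$\omega$-Lipschitz continuity}
By a {\it majorant} we mean a continuous non-decreasing function
$\omega\colon[0,\infty)\to[0,\infty)$ such that $\omega(0)=0$ and
$\omega(\lambda t)\le\lambda\omega(t)$ for all $\lambda\ge1$ and $t\ge0$. As in
\cite{CHRW}, the two terms of $u$ are estimated separately. The next statements
contain Theorems 1.3 and 1.4 of that paper.

\begin{thm}\label{thm-P}
Let $n\ge3$, let $\omega$ be a majorant, and let $\phi\colon\Sp\to\R^n$ satisfy
$|\phi(\xi)-\phi(\eta)|\le\omega(|\xi-\eta|)$ on $\Sp$. Then $\Phi=P_h[\phi]$
satisfies
\[
|\Phi(x)-\Phi(y)|\le2\,\omega(|x-y|)\qquad(x,y\in\B).
\]
\end{thm}

\begin{thm}\label{thm-G}
Let $n\ge3$, and let $\psi\colon\B\to\R^n$ be measurable with
$|\psi(x)|\le M(1-|x|^2)$. Then $\Psi=G_h[\psi]$ is $2^{n-1}M$-Lipschitz in $\B$.
\end{thm}

\begin{rem}
In \cite{CHRW} the majorant is assumed to be fast. That this assumption can be
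dropped, with an unspecified constant in place of $2$, is already known; see
\cite[Theorem 1.1]{CCHL}, the remark following it, and the references there.
\end{rem}

We prove Theorem \ref{thm-P} by writing $\Phi(x)$ as an average over the chords
through $x$. This formula is classical. For $n=2$ it is H.~A.~Schwarz's
geometric interpretation of the Poisson integral \cite[Chapter 4]{AhlC}, and in
general it is a case of the M\"obius invariance of $P_h$ \cite{AhlM,Stoll}. The
closest argument known to us is that of Tan and Li \cite[Section 2.2]{TL} in the
half-space, where a rescaling likewise transfers the dependence on the point from
the kernel to the boundary function. What we add is the comparison of two chords
in Lemma \ref{lem-sine} and the radial estimate in Lemma \ref{lem-grad}.

Section \ref{sec-pre} collects the definitions and two standard lemmas, with
proofs. Theorem \ref{thm-rep} is proved in Section \ref{sec-rep}, Theorem
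\ref{thm-P} in Section \ref{sec-P}, and Theorems \ref{thm-G} and \ref{thm-main}
in Section \ref{sec-G}. Section \ref{sec-ex} gives two examples concerning
sharpness.

\section{Preliminaries}\label{sec-pre}

For $a\ne0$ write $a^*=a/|a|^2$. Squaring both sides verifies that
\begin{equation}\label{eq-inv}
|a^*-b^*|=\frac{|a-b|}{|a|\,|b|}\qquad(a,b\ne0).
\end{equation}

\subsection{The Poisson integral}
For continuous $\phi\colon\Sp\to\R^n$ and $x\in\B$, let
\begin{equation}\label{eq-P}
P_h[\phi](x)=\int_{\Sp}P_h(x,\xi)\phi(\xi)\,d\sigma(\xi),\qquad
P_h(x,\xi)=\left(\frac{1-|x|^2}{|x-\xi|^2}\right)^{n-1}.
\end{equation}
Denote by $T_x\xi$ the other endpoint of the chord that starts at $\xi\in\Sp$ and
passes through $x$. By the intersecting chords theorem,
$|x-\xi|\,|x-T_x\xi|=1-|x|^2$, so
\begin{equation}\label{eq-T}
T_x\xi=x-(1-|x|^2)(\xi-x)^*.
\end{equation}

\begin{lem}\label{lem-chord}
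We have $P_h[\phi](x)=\int_{\Sp}\phi(T_x\eta)\,d\sigma(\eta)$.
\end{lem}

\begin{proof}
The map $T_x$ is a smooth involution of $\Sp$, and by \eqref{eq-inv} and
\eqref{eq-T},
\begin{equation}\label{eq-stretch}
|T_x\xi-T_x\eta|=\frac{(1-|x|^2)\,|\xi-\eta|}{|x-\xi|\,|x-\eta|}.
\end{equation}
Hence its differential at $\xi$ multiplies the length of every tangent vector by
$(1-|x|^2)/|x-\xi|^2$, and its Jacobian is $P_h(x,\xi)$. Now substitute
$\eta=T_x\xi$.
\end{proof}

\subsection{The Green integral}
For $x,y\in\B$, define $[x,y]>0$ by
\[
[x,y]^2=1-2\langle x,y\rangle+|x|^2|y|^2=|x-y|^2+(1-|x|^2)(1-|y|^2).
\]
The first expression is at least $(1-|x||y|)^2$, and the second at least
$|x-y|^2$. Thus
\begin{equation}\label{eq-max}
[x,y]\ge\max\{|x-y|,\,1-|x|\}.
\end{equation}
For $x\ne y$, the number $t=t(x,y)=|x-y|/[x,y]$ lies in $(0,1)$ and satisfies
\begin{equation}\label{eq-t}
\frac{1-t^2}{t}=\frac{(1-|x|^2)(1-|y|^2)}{|x-y|\,[x,y]}.
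\end{equation}
The Green function and the Green integral are
\begin{equation}\label{eq-G}
G_h(x,y)=g\big(t(x,y)\big),\qquad
G_h[\psi](x)=\int_{\B}G_h(x,y)\psi(y)\,d\tau(y),
\end{equation}
where
\[
g(t)=\frac1n\int_t^1\frac{(1-s^2)^{n-2}}{s^{n-1}}\,ds.
\]

\begin{lem}\label{lem-conv}
If $\psi$ is measurable and locally bounded in $\B$ and satisfies
\eqref{eq-int}, then $G_h[\psi](x)$ converges absolutely for each $x\in\B$.
\end{lem}

\begin{proof}
The integrand defining $g$ is decreasing, so \eqref{eq-t} and \eqref{eq-max} give
\[
G_h(x,y)\le\frac1n\left(\frac{1-t^2}{t}\right)^{n-1}
\le\frac{2^{n-1}}{n}\,\frac{(1-|y|^2)^{n-1}}{|x-y|^{n-1}}.
\]
Near $x$, use the local integrability of $|x-y|^{1-n}$. Elsewhere, use
\eqref{eq-int}.
\end{proof}

\section{Representation of solutions}\label{sec-rep}

As in \cite{CHRW}, we apply Green's formula at the origin after a M\"obius
transformation. For $x\in\B$, the map
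\[
\varphi_x(w)=\frac{|w-x|^2x-(1-|x|^2)(w-x)}{[x,w]^2}
\]
is a M\"obius involution of $\overline{\B}$ with $\varphi_x(0)=x$ and
$|\varphi_x(y)|=t(x,y)$. Being a hyperbolic isometry, it preserves $\tau$, and
$\Delta_h(u\circ\varphi_x)=(\Delta_hu)\circ\varphi_x$; see \cite{AhlM} or
\cite[Chapters 2 and 3]{Stoll}. On $\Sp$ we have $[x,\xi]=|x-\xi|$, so there
$\varphi_x=T_x$ by \eqref{eq-T}.

\subsection*{Proof of Theorem \ref{thm-rep}}
Fix $x\in\B$, and put $v=u\circ\varphi_x$ and
$m(r)=\int_{\Sp}v(r\xi)\,d\sigma(\xi)$. Then $m$ is continuous on $[0,1]$, with
$m(0)=u(x)$ and, by Lemma \ref{lem-chord}, $m(1)=P_h[\phi](x)$. Componentwise,
\[
\psi\circ\varphi_x=\Delta_hv
=(1-|w|^2)^n\operatorname{div}\big((1-|w|^2)^{2-n}\nabla v\big).
\]
The divergence theorem therefore gives, for $0<r<1$,
\[
m'(r)=\frac{(1-r^2)^{n-2}}{nr^{n-1}}\int_{|w|<r}\psi(\varphi_x(w))\,d\tau(w).
\]
Integrate over $0<r<1$, change the order of integration, and substitute
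$w=\varphi_x(y)$:
\[
m(1)-m(0)=\int_{\B}g(|w|)\,\psi(\varphi_x(w))\,d\tau(w)=G_h[\psi](x).
\]
Fubini's theorem applies because the same computation with $|\psi|$ in place of
$\psi$ has a finite result, by Lemma \ref{lem-conv}. \qed

\section{Lipschitz continuity of the Poisson integral}\label{sec-P}

In view of Lemma \ref{lem-chord}, we only have to see how the far end of a chord
moves with $x$.

\begin{lem}\label{lem-sine}
For $x,y\in\B$ and $\xi\in\Sp$,
\[
|T_x\xi-T_y\xi|\le\frac{2\,|x-y|}{|x-\xi|}.
\]
\end{lem}

\begin{proof}
If $\xi,x,y$ are collinear, the left side is $0$. Otherwise, let $\theta$ be the
angle at $\xi$ between the chords through $x$ and through $y$. The triangle with
vertices $\xi$, $T_x\xi$, $T_y\xi$ is inscribed in a plane section of $\Sp$, which
is a circle of radius $R\le1$. By the law of sines,
\[
|T_x\xi-T_y\xi|=2R\sin\theta\le2\sin\theta.
\]
Finally, $|x-\xi|\sin\theta$ is the distance from $x$ to the line through $\xi$
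and $y$, so it is at most $|x-y|$.
\end{proof}

\subsection*{Proof of Theorem \ref{thm-P}}
Since $2/|x-\xi|\ge1$, Lemmas \ref{lem-chord} and \ref{lem-sine} give
\[
|\Phi(x)-\Phi(y)|
\le\int_{\Sp}\omega\left(\frac{2|x-y|}{|x-\xi|}\right)d\sigma(\xi)
\le2\,\omega(|x-y|)\int_{\Sp}\frac{d\sigma(\xi)}{|x-\xi|}.
\]
The function $x\mapsto\int_{\Sp}|x-\xi|^{2-n}\,d\sigma(\xi)$ is radial and
harmonic in $\B$ in the Euclidean sense. By the mean value property it is
constant, equal to its value $1$ at the origin. As $n-2\ge1$, H\"older's
inequality yields $\int_{\Sp}|x-\xi|^{-1}\,d\sigma(\xi)\le1$. \qed

\section{Lipschitz continuity of the Green integral}\label{sec-G}

The length of the gradient of $G_h$ is a single product, which can be integrated
directly in polar coordinates about the pole.

\begin{lem}\label{lem-grad}
For $n\ge3$ and $x\in\B$,
\[
I(x):=\int_{\B}|\nabla_xG_h(x,y)|\,(1-|y|^2)\,d\tau(y)\le2^{n-1}.
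\]
\end{lem}

\begin{proof}
Let $y\ne0,x$. Since $[x,y]=|y|\,|x-y^*|$, we have
$\nabla_x\log t=(x-y)^*-(x-y^*)^*$, and \eqref{eq-inv} gives
\[
|\nabla_x\log t|=\frac{|y-y^*|}{|x-y|\,|x-y^*|}=\frac{1-|y|^2}{|x-y|\,[x,y]}.
\]
Multiplying by $|tg'(t)|=\frac1n\big((1-t^2)/t\big)^{n-2}$ and using
\eqref{eq-t}, we obtain
\begin{equation}\label{eq-grad}
|\nabla_xG_h(x,y)|
=\frac{(1-|x|^2)^{n-2}(1-|y|^2)^{n-1}}{n\,|x-y|^{n-1}[x,y]^{n-1}}.
\end{equation}
Thus the powers of $1-|y|^2$ in $I(x)$ cancel. Put $\delta=1-|x|$ and
$y=x+\rho\xi$ with $\xi\in\Sp$, so that
$d\nu(y)=n\rho^{n-1}\,d\rho\,d\sigma(\xi)$. By \eqref{eq-max} and
$1-|x|^2\le2\delta$,
\[
I(x)\le(2\delta)^{n-2}\int_0^\infty\frac{d\rho}{\max\{\rho,\delta\}^{n-1}}
=2^{n-2}\left(1+\frac1{n-2}\right)\le2^{n-1}.\qedhere
\]
\end{proof}

\subsection*{Proof of Theorem \ref{thm-G}}
The bound on $\psi$ implies \eqref{eq-int}, so $\Psi$ is well defined by Lemma
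\ref{lem-conv}. Let $a,b\in\B$ and $x_s=a+s(b-a)$. For every $y\in\B$ off the
segment joining $a$ to $b$, and hence for almost every $y$,
\[
|G_h(a,y)-G_h(b,y)|\le|a-b|\int_0^1|\nabla_xG_h(x_s,y)|\,ds.
\]
Multiply by $|\psi(y)|\le M(1-|y|^2)$ and integrate against $\tau$. By Tonelli's
theorem and Lemma \ref{lem-grad},
\[
|\Psi(a)-\Psi(b)|\le M|a-b|\int_0^1I(x_s)\,ds\le2^{n-1}M|a-b|.
\]
This proves the theorem. \qed

\subsection*{Proof of Theorem \ref{thm-main}}
Add the estimates of Theorem \ref{thm-P}, with $\omega(t)=Lt$, and Theorem
\ref{thm-G}. \qed

\begin{rem}
If one also uses the substitution $y=\varphi_x(w)$, as in \cite{CHRW,MM}, the
constant can be made independent of $n$. By \eqref{eq-t}, the right side of
\eqref{eq-grad} then equals $\big((1-|w|^2)/|w|\big)^{n-1}/\big(n(1-|x|^2)\big)$,
while $1-|y|^2=(1-|x|^2)(1-|w|^2)/[x,w]^2$. Writing $w=s\xi$, we get
\[
I(x)=\int_0^1\!\!\int_{\Sp}\frac{d\sigma(\xi)}{|sx-\xi|^2}\,ds
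\le\int_0^1\frac{ds}{(1-s)^{2/n}}=\frac{n}{n-2}\le3.
\]
Here we used H\"older's inequality and the normalization
$\int_{\Sp}|z-\xi|^{-n}\,d\sigma(\xi)=(1-|z|^2)^{-1}$ of the Euclidean Poisson
kernel. So Theorem \ref{thm-main} also holds with the constant $2L+3M$.
\end{rem}

\section{Examples}\label{sec-ex}

The first example shows that $2$ is the smallest constant in Theorem \ref{thm-P}
that works in all dimensions $n\ge3$.

\begin{examp}
Let $\phi(\xi)=\xi$ and $\omega(t)=t$. Since $\nabla_xP_h(0,\xi)=2(n-1)\xi$ and
$\int_{\Sp}\xi_i\xi_j\,d\sigma=\delta_{ij}/n$, the derivative of $\Phi$ at the
origin is $2(n-1)/n$ times the identity.
\end{examp}

It was shown in \cite{CHRW} that Theorem \ref{thm-main} fails for $n=2$. The
chord formula gives another example.

\begin{examp}
Let $n=2$, $e_1=(1,0)$ and $\phi(\xi)=|\xi-e_1|\,e_1$, which is $1$-Lipschitz.
Here $\Phi$ is the ordinary Poisson integral of $\phi$, so $\Phi(re_1)\to0$ as
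$r\to1^-$. Since $T_{re_1}(-e_1)=e_1$, Lemma \ref{lem-chord} and
\eqref{eq-stretch} give
\[
\frac{|\Phi(re_1)|}{1-r}
=\int_{\mathbb{S}^1}\frac{|\xi+e_1|}{|\xi-re_1|}\,d\sigma(\xi).
\]
By Fatou's lemma this tends to $\infty$ as $r\to1^-$. Hence $\Phi$ is not
Lipschitz continuous.
\end{examp}

\end{document}
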